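\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem*{open}{Open problem}
\newtheorem*{rem}{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\newcommand\one{\mathbf{1}}
\newcommand\norm[1]{\|#1\|}
\newcommand\ab[1]{\lvert #1\rvert}
\newcommand\dd{\,\mathrm{d}}

\title{The uncertainty principle in high dimensions:\\ sumsets and approximate rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nazarov's uncertainty principle limits how well a function and its Fourier transform can be concentrated on sets $S,\Sigma$ of finite measure. In $\R^d$, its constant is conjectured to be exponential in $(\ab S\ab\Sigma)^{1/d}$. We prove this whenever one of the two sets has bounded doubling, the other being arbitrary, and we obtain the optimal dependence on the dimension. The proof combines a counting argument, which uses only boundedness and unitarity of the Fourier transform, with a new inequality valid for all pairs of sets: up to an absolute constant in the exponent, the kernel $e^{2\pi i x\cdot\xi}$ is at least as hard to approximate in low rank on any product of two sets as on a product of two balls of the same volumes.
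\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Wigderson and Wigderson \cite{WW} showed that many uncertainty principles follow from two properties of the Fourier transform: it is unitary, and $\norm{\hat f}_\infty\le\norm f_1$. They also identified two places where this approach stops. It cannot prove the theorem of Benedicks \cite{Be} that a non-zero function on $\R^d$ and its Fourier transform cannot both have supports of finite measure, since that statement fails on finite groups. And in their open problem on Heisenberg's inequality, they ask whether it can give the correct dependence on the dimension. This paper concerns the quantitative form of Benedicks's theorem, where both issues arise.

All sets below are Borel, $\ab S$ denotes Lebesgue measure, $e(t)=e^{2\pi i t}$, and $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\dd x$. For $S,\Sigma\subset\R^d$, let $\mathcal A(S,\Sigma)$ be the least constant such that
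\[
	\norm f_2\le\mathcal A(S,\Sigma)\left(\norm f_{L^2(S^c)}+\norm{\hat f}_{L^2(\Sigma^c)}\right)\qquad\text{for all }f\in L^2(\R^d).
\]
Amrein and Berthier \cite{AB} proved that this \emph{annihilation constant} is finite when $\ab S$ and $\ab\Sigma$ are finite. For $d=1$, Nazarov \cite{Na} proved the bound $Ce^{C\ab S\ab\Sigma}$, which is optimal up to the value of $C$. Jaming \cite{Ja}, using a multidimensional Tur\'an lemma of Fontes-Merz \cite{FM}, extended it to
\begin{equation}\label{eq:jaming}
	\mathcal A(S,\Sigma)\le C_d\exp\left(C_d\min\left\{\ab S\ab\Sigma,\ \ab S^{1/d}w(\Sigma),\ w(S)\ab\Sigma^{1/d}\right\}\right).
\end{equation}
Here the mean width $w$ is the average measure of the one-dimensional projections of a set. As explained in \cite{Ja}, the expected truth is the bound suggested by Gaussians,
\begin{equation}\label{eq:conj}
	\mathcal A(S,\Sigma)\le C_d\exp\left(C_d(\ab S\ab\Sigma)^{1/d}\right).
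\end{equation}
We refer to (\ref{eq:conj}) as Jaming's conjecture. After a linear change of variables, (\ref{eq:jaming}) confirms it when one of the sets is convex, or fills a fixed proportion of its convex hull. That case is also closely related to Kovrijkine's form of the Logvinenko--Sereda theorem \cite{Ko}.

Convex sets, however, are only one of the natural ways to concentrate a function. On a finite group, the Donoho--Stark inequality \cite{DS} is tight for subgroups. Their analogues in $\R^d$ are the sets of \emph{small doubling}, those for which $\ab{S+S}$ is comparable to $\ab S$. These include thickened lattices and generalized arithmetic progressions, which can be arbitrarily sparse in their convex hulls.

\subsection{Two steps, and what they give}

Our first theorem replaces the mean width in (\ref{eq:jaming}) by the measure of a sumset. From now on, $C$ and $C_1$ denote absolute constants, which in particular do not depend on $d$.

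\begin{thm}[Sumset uncertainty principle]\label{thm:main}
	Let $S,\Sigma,B\subset\R^d$ have positive finite measure, and suppose that $\ab{S+B}<\infty$. Then
	\[
		\mathcal A(S,\Sigma)\le3\exp\left(C\,(\ab{S+B}\,\ab\Sigma)^{1/d}\left(d+\log\frac{\ab{S+B}}{\ab B}\right)\right).
	\]
\end{thm}

The set $B$ is ours to choose, nothing is assumed about the shape of $\Sigma$, and the roles of $S$ and $\Sigma$ can be exchanged. Taking $B=S$ gives the following.

\begin{cor}[Jaming's conjecture for sets of small doubling]\label{cor:doubling}
	If $\ab{S+S}\le K^d\ab S$, then for every $\Sigma$,
	\[
		\mathcal A(S,\Sigma)\le3\exp\left(C(K\log K)\,d\,(\ab S\ab\Sigma)^{1/d}\right).
	\]
\end{cor}

The Brunn--Minkowski inequality forces $K\ge2$, and convex sets have $K=2$. Both the power $1/d$ and the factor $d$ are optimal. For a comparison with (\ref{eq:jaming}), let $S=\Sigma=[0,1]^d+R\{1,\dots,m\}^d$ with $R$ large. The exponent in (\ref{eq:jaming}) has order $m^{d+1}$, whereas Corollary \ref{cor:doubling} applies with $K=4$ and gives $Cdm^2$. We do not prove (\ref{eq:conj}) for arbitrary pairs of sets, and Section \ref{sec:open} describes what remains.

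Like the proofs in \cite{WW}, ours has two separate steps. The first uses only boundedness and unitarity, and says that there cannot be many independent functions concentrated on the same pair of sets. The second produces many such functions from a single one, as combinations of its translates. This opposition goes back to Amrein and Berthier \cite{AB}, and quantitative versions in one variable appear in \cite{Na,NNS}. Our contribution is a sharp form of the second step, for which we need a definition.

\begin{Def}
	A finite set $Y\subset\R^d$ is \emph{$A$-independent on} $B\subset\R^d$ if, for all complex coefficients $(c_y)_{y\in Y}$,
	\[
		\max_{y\in Y}\ab{c_y}\le A\sup_{x\in B}\Big|\sum_{y\in Y}c_y\,e(x\cdot y)\Big|.
	\]
\end{Def}

Inequalities of Tur\'an type deal with an arbitrary set of $n$ frequencies, and in general lose a factor exponential in $n$. If we may choose the frequencies inside a given set of positive measure, then $n$ can be replaced by $n^{1/d}$.

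\begin{thm}[Independent frequencies]\label{thm:indep}
	Let $B,\Sigma\subset\R^d$ have positive finite measure. For every $n\ge1$, the set $\Sigma$ contains $n$ points that are $A$-independent on $B$, where
	\[
		A=\exp\left(C_1\,n^{1/d}\left(d+\log_+\frac{n}{\ab B\ab\Sigma}\right)\right).
	\]
\end{thm}

This theorem makes no structural assumption on either set. It is the only ingredient that distinguishes $\R^d$ from a finite group, where the Fourier kernel has rank one on the product of a subgroup and its annihilator. It also determines, up to an absolute constant in the exponent, the best accuracy of low-rank approximation of the Fourier kernel among sets of given measure (Corollary \ref{cor:rank}). For the related eigenvalue estimates on boxes and on domains with regular boundary, see \cite{KD,MRS}.

\subsection{Outline of the paper}

Section \ref{sec:count} contains the counting step. Section \ref{sec:indep}, which can be read independently, proves Theorem \ref{thm:indep} and its consequence for approximate rank. In Section \ref{sec:up} we combine the two to prove Theorem \ref{thm:main}, and derive several special cases. Appendix \ref{sec:app} collects three short computations.

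\section{The counting step}\label{sec:count}

We begin with a standard extension of the Donoho--Stark inequality from one function to a space of functions.

\begin{lem}\label{lem:count}
	Let $V$ be an $n$-dimensional space of $L^2$ functions supported in a set $\Omega$. If $n>2\ab\Omega\ab\Sigma$, then some non-zero $g\in V$ satisfies $\norm g_2^2\le2\norm{\hat g}_{L^2(\Sigma^c)}^2$.
\end{lem}

\begin{proof}
	Let $g_1,\dots,g_n$ be an orthonormal basis of $V$. Bessel's inequality in $L^2(\Omega)$ gives $\sum_j\ab{\hat g_j(\xi)}^2\le\ab\Omega$ for every $\xi$. Integrating over $\Sigma$, we find $j$ with $\norm{\hat g_j}^2_{L^2(\Sigma)}<1/2$. By unitarity, $g=g_j$ works.
\end{proof}

It follows that if $\hat u$ is small outside $\Sigma$, then it cannot be large at every point of a large independent set.

\begin{prop}\label{prop:many}
	Let $u\in L^2(\R^d)$ be supported in $S$. Let $Y$ be a set of $n>2\ab{S+B}\ab\Sigma$ points that is $A$-independent on $B$. Then
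	\[
		\min_{y\in Y}\ab{\hat u(y)}^2\le8n^2A^2\,\ab{S+B}\,\norm{\hat u}^2_{L^2(\Sigma^c)}.
	\]
\end{prop}

\begin{proof}
	Here $\ab S\le\ab{S+B}<\infty$, so $u\in L^1$ and $\hat u$ is continuous. Let $\alpha=\min_Y\ab{\hat u}$, which we may assume is positive.

	Let $D\subset\C^Y$ be the absolutely convex hull of the vectors $(e(-x\cdot y))_{y\in Y}$, for $x\in B$. By independence and the bipolar theorem, the closure of $D$ contains the $\ell^1$ ball of radius $1/A$. A convex set in finite dimensions contains the interior of its closure. Hence for each $y\in Y$ there is a finitely supported complex measure $\mu_y$ on $B$, of total variation at most $2A$, such that $\hat\mu_y$ equals $1$ at $y$ and $0$ on the rest of $Y$.

	For $c\in\C^Y$, let $g_c=\sum_y c_y\,u*\mu_y$. This function is supported in $S+B$, and $\hat g_c(y)=c_y\hat u(y)$. Therefore
	\[
		\alpha\norm c_\infty\le\norm{\hat g_c}_\infty\le\norm{g_c}_1\le\ab{S+B}^{1/2}\norm{g_c}_2.
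	\]
	In particular, the functions $g_c$ form an $n$-dimensional space. We also have $\ab{\hat g_c}\le2nA\norm c_\infty\ab{\hat u}$ pointwise. For the non-zero $c$ given by Lemma \ref{lem:count}, we conclude that
	\[
		\alpha^2\norm c_\infty^2\le2\ab{S+B}\,\norm{\hat g_c}^2_{L^2(\Sigma^c)}\le8n^2A^2\,\ab{S+B}\,\norm c_\infty^2\norm{\hat u}^2_{L^2(\Sigma^c)}.\qedhere
	\]
\end{proof}

\section{Independent frequencies in arbitrary sets}\label{sec:indep}

We prove Theorem \ref{thm:indep} one coordinate at a time. The slicing resembles the triangular construction of Knothe \cite{Kn}, except that $B$ and $\Sigma$ are sliced in opposite orders: long one-dimensional fibers of $B$ are used to separate $(d-1)$-dimensional slices of $\Sigma$ from each other. We write $\#Y$ for the cardinality of $Y$.

\subsection{One coordinate}

We use two tools from Nazarov's paper. The first is quoted in this form in \cite[Section 3.1]{Ja}. The circle $\T=\R/\Z$ has measure $1$.

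\begin{thm}[Tur\'an--Nazarov lemma \cite{Na}]\label{thm:turan}
	Let $p$ be a trigonometric polynomial on $\T$ with at most $k$ non-zero coefficients, and let $F\subset\T$ have positive measure. Then $\sup_\T\ab p\le(14/\ab F)^{k-1}\sup_F\ab p$. In particular, every coefficient of $p$ obeys this bound.
\end{thm}

The second is elementary, and we recall its proof in Appendix \ref{sec:app}.

\begin{lem}[Lattice averaging \cite{Na}]\label{lem:avg}
	Let $\varphi:\R\to[0,\infty]$ be measurable, and let $h$ be uniformly distributed in $[h_0,2h_0]$. Then $\E\sum_{j\ne0}\varphi(jh)\le\frac2{h_0}\int\varphi$.
\end{lem}

In this subsection we fix the following data:
\begin{itemize}
	\item a bounded set $B\subset\R\times\R^{d-1}$, with fibers $B_z=\{x\in\R:(x,z)\in B\}$;
	\item a set $Z\subset\R^{d-1}$ of positive measure and a number $\ell>0$, with $\ab{B_z}\ge\ell$ for all $z\in Z$;
	\item a set $T\subset\R$ of measure $t\in(0,\infty)$.
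\end{itemize}
When $d=1$, we regard $\R^0$ as a point of measure $1$. Our aim is to find one subset of $T$ that is independent on many fibers at once.

\begin{lem}\label{lem:lattice}
	Let $k,q$ be positive integers, and let $\rho=\ell t/(kq)$. Suppose that $q=1$ or $\rho\ge32q$. Then there are $Y\subset T$ and $Z'\subset Z$, with $\#Y\ge kq/20$ and $\ab{Z'}\ge\ab Z/2$, such that $Y$ is $(28(1+16/\rho))^k$-independent on $B_z$ for every $z\in Z'$.
\end{lem}

\begin{proof}
	We first choose a spacing $h$. Let $h_0=t/(kq)$, let $h$ be uniform in $[h_0,2h_0]$, and put
	\[
		v_z=\frac1{\ab{B_z}^2}\sum_{j\ne0}\ab{\widehat{\one_{B_z}}(jh)}^2,\qquad W=\frac1t\sum_{j\ne0}\ab{T\cap(T+jqh)}.
	\]
	By Lemma \ref{lem:avg} and Plancherel's theorem, $\E v_z\le2/(h_0\ab{B_z})\le2/\rho$ for $z\in Z$. Since $\int\ab{T\cap(T+s)}\dd s=t^2$, the same lemma gives $\E W\le2t/(qh_0)=2k$. By Markov's inequality, we may fix $h$ so that $W\le8k$ and the average of $v_z$ over $Z$ is at most $8/\rho$. Then $Z'=\{z\in Z:v_z\le16/\rho\}$ has measure at least $\ab Z/2$.

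	Next we choose $Y$. The function $\nu(y)=\sum_{j\in\Z}\one_T(y+jqh)$ has period $qh$, and its average over $T$ is $1+W\le9k$. Unfolding the integral and applying Jensen's inequality, we get
	\[
		\int_0^h\sum_{r=0}^{q-1}\min\{\nu(y+rh),k\}\dd y\ge\int_0^{qh}\frac{k\nu}{k+\nu}=\int_T\frac k{k+\nu}\ge\frac t{10}.
	\]
	So for some $y_0$, the sum on the left is at least $t/(10h)\ge kq/20$. For each $r\in\{0,\dots,q-1\}$, select $\min\{\nu(y_0+rh),k\}$ points of $T$ from the progression $y_0+rh+qh\Z$. Let $Y$ be the set of all selected points.

	It remains to check independence. Fix $z\in Z'$, and let $G\subset\T$ be the image of $hB_z$ modulo $1$. The function $\omega\mapsto\sum_j\one_{B_z}((\omega+j)/h)$ on $\T$ vanishes outside $G$, and its Fourier coefficients are $h\widehat{\one_{B_z}}(jh)$. Its mean is thus $h\ab{B_z}$, and its mean square is $h^2\ab{B_z}^2(1+v_z)$. By the Cauchy--Schwarz inequality,
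	\[
		\ab G\ge\frac1{1+v_z}\ge\frac1{1+16/\rho}.
	\]
	Let $F=\bigcap_{a=0}^{q-1}(G-a/q)$. If $q=1$, then $F=G$. If $\rho\ge32q$, then $\ab{\T\setminus G}\le1/(2q)$, so $\ab F\ge1/2$. In both cases $14/\ab F\le28(1+16/\rho)$.

	Now suppose that $\sum_{y\in Y}c_y e(xy)$ is bounded by $1$ on $B_z$. This sum equals $e(xy_0)p(hx)$, where $p$ is a trigonometric polynomial with coefficients $c_y$ and with at most $k$ frequencies in each residue class modulo $q$. Moreover, $\ab p\le1$ on $G$. The part of $p$ with frequencies congruent to $r$ is
	\[
		p_r(\omega)=\frac1q\sum_{a=0}^{q-1}e(-ra/q)\,p(\omega+a/q),
	\]
	so $\ab{p_r}\le1$ on $F$. Applying Theorem \ref{thm:turan} to each $p_r$ completes the proof.
\end{proof}

We now choose the parameters, so as to get as many points as we can at a cost exponential in $k$.

\begin{lem}\label{lem:onedim}
	Let $k$ be a positive integer, let $0<\theta\le1/3$, and put $\lambda=\ell t/k$. There are $Y\subset T$ and $Z'\subset Z$, with $\ab{Z'}\ge\ab Z/2$, such that $Y$ is $e^{4k/\theta}$-independent on $B_z$ for every $z\in Z'$, and
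	\[
		\#Y\ge\frac{k^{1-\theta}}{240}\left(\ell t\cdot\max\{\lambda,\lambda^{-1}\}^{1/2}\right)^\theta.
	\]
\end{lem}

\begin{proof}
	Suppose first that $\lambda\ge1$. The required size is then $k\lambda^{3\theta/2}/240\le k\sqrt\lambda/240$. Apply Lemma \ref{lem:lattice} with $q=\max\{1,\lfloor\sqrt{\lambda/32}\rfloor\}$. Its hypothesis holds, $q\ge\sqrt\lambda/12$, and $\rho=\lambda/q\ge1$. We obtain at least $k\sqrt\lambda/240$ points, with constant at most $476^k\le e^{4k/\theta}$.

	Now suppose that $\lambda<1$. The required size is $\kappa/240$, where $\kappa=k\lambda^{\theta/2}$. If $\kappa<1$, a single point of $T$ suffices. Otherwise, apply Lemma \ref{lem:lattice} with $q=1$ and with $\lfloor\kappa\rfloor$ in place of $k$, so that $\rho\ge\lambda$. We obtain at least $\kappa/40$ points, with a constant whose logarithm is at most
	\[
		k\lambda^{\theta/2}\log\frac{476}\lambda\le k\left(7+\frac2{e\theta}\right)\le\frac{4k}\theta.\qedhere
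	\]
\end{proof}

\subsection{Many coordinates}

The fibers of $B$ may have lengths at arbitrarily many scales, so selecting one scale $\ell$ can discard almost all of $B$. The same is true of the slices of $\Sigma$. In that situation, though, we can select scales for which $\lambda$ is far from $1$, and the factor $\max\{\lambda,\lambda^{-1}\}^{1/2}$ in Lemma \ref{lem:onedim} makes up for the loss.

\begin{lem}\label{lem:median}
	Let $a,b:(0,\infty)\to[0,\infty)$ have positive finite integrals, and let $k>0$. There are $\ell,t>0$ such that, with $\lambda=\ell t/k$,
	\[
		\ell t\cdot\max\{\lambda,\lambda^{-1}\}^{1/2}\cdot a(\ell)\,b(t)\ge\frac1{32}\int a\int b.
	\]
\end{lem}

\begin{proof}
	Call the right-hand side $X$, and suppose that no such pair exists. Let $\ell_0,t_0$ be medians of $a,b$. Then $a(\ell)b(t)$ has integral $8X$ over each of the quadrants $\{\ell\ge\ell_0,\,t\ge t_0\}$ and $\{\ell\le\ell_0,\,t\le t_0\}$. If $\ell_0t_0\ge k$, integrating $a(\ell)b(t)\le Xk^{1/2}(\ell t)^{-3/2}$ over the first quadrant gives $8X\le4X$. If $\ell_0t_0<k$, integrating $a(\ell)b(t)\le Xk^{-1/2}(\ell t)^{-1/2}$ over the second gives the same contradiction.
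\end{proof}

\begin{prop}\label{prop:induct}
	Let $k$ be a positive integer, let $0<\theta\le1/3$, and let $B,\Sigma\subset\R^d$ be bounded sets of positive measure. There is a set $Y\subset\Sigma$ that is $e^{4dk/\theta}$-independent on $B$ and satisfies
	\[
		\#Y\ge\left(\frac{k^{1-\theta}}{1000}\right)^d(\ab B\ab\Sigma)^\theta.
	\]
\end{prop}

\begin{proof}
	For $d=1$, this follows from Lemma \ref{lem:onedim} with $\ell=\ab B$ and $T=\Sigma$. Let $d\ge2$, and assume the result in dimension $d-1$.

	For $y\in\R$, let $\Sigma_y=\{\eta\in\R^{d-1}:(y,\eta)\in\Sigma\}$. Define
	\[
		a(\ell)=\ab{\{z:\ab{B_z}\ge\ell\}},\qquad b(t)=\sup\{s\ge0:\ab{\{y:\ab{\Sigma_y}\ge s\}}\ge t\}.
	\]
	Thus $a$ is the distribution function of $z\mapsto\ab{B_z}$, and $b$ is the decreasing rearrangement of $y\mapsto\ab{\Sigma_y}$. Their integrals are $\ab B$ and $\ab\Sigma$. Choose $\ell,t$ by Lemma \ref{lem:median}, and note that $a(\ell),b(t)>0$. Let $Z=\{z:\ab{B_z}\ge\ell\}$, and let $T$ be a set of measure $t$ on which $\ab{\Sigma_y}\ge b(t)$.

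	Lemma \ref{lem:onedim} gives sets $Y_1\subset T$ and $Z'\subset Z$, with $\ab{Z'}\ge a(\ell)/2$. For each $y\in Y_1$, the induction hypothesis applied to $Z'$ and $\Sigma_y$ gives a set $Y_y'\subset\Sigma_y$. Let $Y=\{(y,\eta):y\in Y_1,\ \eta\in Y'_y\}$. Then
	\begin{align*}
		\#Y&\ge\frac{k^{1-\theta}}{240}\left(\frac{k^{1-\theta}}{1000}\right)^{d-1}\left(\ell t\cdot\max\{\lambda,\lambda^{-1}\}^{1/2}\cdot\frac{a(\ell)b(t)}2\right)^\theta\\
		&\ge\frac{k^{1-\theta}}{240\cdot64^\theta}\left(\frac{k^{1-\theta}}{1000}\right)^{d-1}(\ab B\ab\Sigma)^\theta.
	\end{align*}
	This is enough, since $240\cdot64^\theta\le960$.

	Finally, suppose that an exponential sum with frequencies in $Y$ is bounded by $1$ on $B$. Write it as
	\[
		\sum_{y\in Y_1}e(xy)P_y(z),\qquad\text{where}\qquad P_y(z)=\sum_{\eta\in Y'_y}c_{y,\eta}\,e(z\cdot\eta).
	\]
	For each $z\in Z'$, the independence of $Y_1$ on $B_z$ gives $\ab{P_y(z)}\le e^{4k/\theta}$. The independence of $Y'_y$ on $Z'$ then gives $\ab{c_{y,\eta}}\le e^{4(d-1)k/\theta}e^{4k/\theta}$, as required.
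\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
	Pass to bounded subsets of $B$ and $\Sigma$ whose measures have product $N\ge\ab B\ab\Sigma/2$. Apply Proposition \ref{prop:induct} with
	\[
		k=\lceil1000\,e\,n^{1/d}\rceil\le3000\,n^{1/d},\qquad\frac1\theta=3+\frac1d\log_+\frac{k^d}N.
	\]
	Then $(N/k^d)^\theta\ge e^{-d}$, so we obtain at least $(k/(1000e))^d\ge n$ points, and we keep $n$ of them. The logarithm of the independence constant is $4k(3d+\log_+(k^d/N))$, which has the claimed form.
\end{proof}

\subsection{The approximate rank of the Fourier kernel}

Let $\varepsilon_n(B,\Sigma)$ be the error of the best uniform approximation to the Fourier kernel by a kernel of rank less than $n$. That is,
\[
	\varepsilon_n(B,\Sigma)=\inf\ \sup_{x\in B,\,\xi\in\Sigma}\Big|e(x\cdot\xi)-\sum_{j=1}^{n-1}a_j(x)b_j(\xi)\Big|,
\]
where the infimum is over all functions $a_j,b_j$.

\begin{cor}[Rank uncertainty principle]\label{cor:rank}
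	Let $N=\ab B\ab\Sigma\in(0,\infty)$, and let $n\ge72^{2d}\max\{1,N\}$. Then
	\[
		\varepsilon_n(B,\Sigma)\ge(N/n)^{Cn^{1/d}}.
	\]
	If $B$ and $\Sigma$ are balls, then $\varepsilon_n(B,\Sigma)\le(N/n)^{n^{1/d}/24}$.
\end{cor}

\begin{proof}
	Take $Y$ and $A$ from Theorem \ref{thm:indep}, and consider an approximation with error $\varepsilon$. There is a non-zero $c\in\C^Y$ with $\sum_y c_yb_j(y)=0$ for all $j<n$. Then $\ab{\sum_y c_ye(x\cdot y)}\le n\varepsilon\norm c_\infty$ on $B$, so $\varepsilon\ge1/(nA)$. The lower bound follows, because $\log n\le d\,n^{1/d}$ and $d\le\log(n/N)$. The bound for balls is a Taylor expansion, given in Appendix \ref{sec:app}.
\end{proof}

\section{Uncertainty principles for sets of finite measure}\label{sec:up}

\subsection{The sumset uncertainty principle}

Together, Theorem \ref{thm:indep} and Proposition \ref{prop:many} let us shrink the set on which $\hat u$ is concentrated by a factor of $2^d$, at a controlled cost in accuracy. We repeat this until the Donoho--Stark inequality applies. The costs form a geometric series.

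\begin{proof}[Proof of Theorem \ref{thm:main}]
	Put $L=\ab{S+B}/\ab B\ge1$ and $\sigma_j=2^{-jd}\ab\Sigma$. Let $J\ge0$ be the least integer with $\ab S\sigma_J\le1/2$. For $0\le j<J$, let
	\[
		M_j=\ab{S+B}\,\sigma_j>\tfrac12,\qquad n_j=\lfloor2M_j\rfloor+1,
	\]
	so that $2M_j<n_j\le4M_j$. Since $n_j/(\ab B\sigma_{j+1})\le2^{d+2}L$, Theorem \ref{thm:indep} shows that every set of measure at least $\sigma_{j+1}$ contains $n_j$ points that are $A_j$-independent on $B$, where
	\[
		\log A_j=4C_1\,n_j^{1/d}(d+\log L).
	\]

	Let $u\in L^2$ be supported in $S$. We construct sets $\Sigma_0=\Sigma,\Sigma_1,\dots,\Sigma_J$ with $\ab{\Sigma_j}\le\sigma_j$, and we write $\delta_j=\norm{\hat u}_{L^2(\Sigma_j^c)}$. Given $\Sigma_j$ with $j<J$, define
	\[
		\Sigma_{j+1}=\left\{\xi:\ab{\hat u(\xi)}^2>8n_j^2A_j^2\,\ab{S+B}\,\delta_j^2\right\}.
	\]
	By Proposition \ref{prop:many}, applied to $\Sigma_j$, this set does not contain $n_j$ points that are $A_j$-independent on $B$. Hence $\ab{\Sigma_{j+1}}\le\sigma_{j+1}$. Splitting $\Sigma_{j+1}^c$ into its parts outside and inside $\Sigma_j$, we get
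	\[
		\delta_{j+1}^2\le\delta_j^2+8n_j^2A_j^2M_j\,\delta_j^2\le5n_j^3A_j^2\,\delta_j^2.
	\]

	At the last stage, $\norm{\hat u}^2_{L^2(\Sigma_J)}\le\sigma_J\norm u_1^2\le\sigma_J\ab S\norm u_2^2\le\frac12\norm u_2^2$. Thus $\norm u_2^2\le2\delta_J^2$. Moreover, $\log(5n_j^3)\le5d\,n_j^{1/d}$ and
	\[
		\sum_{j<J}n_j^{1/d}\le4\sum_{j\ge0}2^{-j}(\ab{S+B}\ab\Sigma)^{1/d}=8(\ab{S+B}\ab\Sigma)^{1/d}.
	\]
	Multiplying the inequalities for $\delta_{j+1}$ therefore gives
	\[
		\norm u_2\le Q\norm{\hat u}_{L^2(\Sigma^c)},\qquad Q=\sqrt2\exp\left(C(\ab{S+B}\ab\Sigma)^{1/d}(d+\log L)\right).
	\]

	For a general $f\in L^2$, take $u=f\one_S$. By unitarity, $\norm{\hat u}_{L^2(\Sigma^c)}\le\norm{\hat f}_{L^2(\Sigma^c)}+\norm f_{L^2(S^c)}$. Hence
	\[
		\norm f_2\le(1+Q)\norm f_{L^2(S^c)}+Q\norm{\hat f}_{L^2(\Sigma^c)},
	\]
	which proves the theorem.
\end{proof}

\subsection{Special cases}

Corollary \ref{cor:doubling} is the case $B=S$, since $K\ge2$ implies $d+d\log K\le3d\log K$. Another useful choice of $B$ is a single piece of $S$.

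\begin{cor}\label{cor:pieces}
	Let $S$ be a union of $M$ translates of a convex body, with disjoint interiors. Then for every $\Sigma$,
	\[
		\mathcal A(S,\Sigma)\le3\exp\left(C(d+\log M)(\ab S\ab\Sigma)^{1/d}\right).
	\]
\end{cor}

\begin{proof}
	Let $B$ be the convex body. Then $\ab{S+B}\le2^dM\ab B=2^d\ab S$, and Theorem \ref{thm:main} applies.
\end{proof}

The positions of the translates play no role here. By contrast, their mean width can grow linearly in $M$.

\begin{rem}
	If $S=\Sigma$ is a ball centered at the origin, then testing a Gaussian (see Appendix \ref{sec:app}) gives
	\begin{equation}\label{eq:gauss}
		\mathcal A(S,\Sigma)\ge2^{-1-d/4}\exp\left(\frac d{4e}(\ab S\ab\Sigma)^{1/d}\right).
	\end{equation}
	So for bounded $K$, the exponent in Corollary \ref{cor:doubling} is optimal up to a constant factor, both in the measures and in the dimension.
\end{rem}

Because the dependence on $d$ is sharp, we also get a version of Hardy's theorem with a dimension-free threshold. It allows an arbitrary norm on one side, and uses only the distribution of values on the other. Let $g^*$ denote the symmetric decreasing rearrangement of $\ab g$, and let $\omega_d$ be the volume of the Euclidean unit ball.

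\begin{cor}
	There is an absolute constant $b_0$ with the following property. Let $\norm\cdot_X$ be a norm on $\R^d$ whose unit ball has volume $\omega_d$. Suppose that for some $b>b_0$ and $D<\infty$,
	\[
		\ab{f(x)}\le De^{-\pi\norm x_X^2}\qquad\text{and}\qquad(\hat f)^*(\xi)\le De^{-\pi b\ab\xi^2}
	\]
	for all $x$ and $\xi$. Then $f=0$.
\end{cor}

\begin{proof}
	Let $S=\{x:\norm x_X\le R\}$, and let $\Sigma$ be a set of measure $\omega_d(R/\sqrt b)^d$ on which $\ab{\hat f}$ is largest. As $R\to\infty$, both $\norm f_{L^2(S^c)}$ and $\norm{\hat f}_{L^2(\Sigma^c)}$ are at most $e^{-\pi R^2+o(R^2)}$. Since $\omega_d^{2/d}\le2\pi e/d$, Corollary \ref{cor:doubling} gives $\mathcal A(S,\Sigma)\le3e^{CR^2/\sqrt b}$. If $b>(C/\pi)^2$, letting $R\to\infty$ shows that $\norm f_2=0$.
\end{proof}

\subsection{Further extensions and open questions}\label{sec:open}

The sumset enters the proof only as the common support of the functions $u*\mu_y$ in Proposition \ref{prop:many}. For an arbitrary $S$, a widely scattered part of very small measure can make $S+B$ enormous, and the counting step then gives nothing. Every set of finite measure can be approximated in measure by a finite union of congruent cubes. So what separates our results from the full conjecture (\ref{eq:conj}) is the term $\log M$ in Corollary \ref{cor:pieces}.

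\begin{open}
	Can the term $\log M$ be removed? That is, is there an absolute constant $C$ such that $\mathcal A(S,\Sigma)\le3\exp(Cd(\ab S\ab\Sigma)^{1/d})$ for all $d$ and all $S,\Sigma\subset\R^d$ of finite measure?
\end{open}

\appendix
\section{Three computations}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:avg}}

For $j\ge1$, we have $\E\varphi(jh)=\frac1{jh_0}\int_{jh_0}^{2jh_0}\varphi$. Fix $s>0$. The integers $j$ with $jh_0\le s\le2jh_0$, if there are any, lie in $[m,2m]$, where $m$ is the least of them. Their reciprocals therefore sum to at most $(m+1)/m\le2$. This gives $\E\sum_{j\ge1}\varphi(jh)\le\frac2{h_0}\int_0^\infty\varphi$. Negative $j$ are handled in the same way.\qed

\subsection{The bound for balls in Corollary \ref{cor:rank}}

After translating and rescaling, we may assume that both balls have center $0$ and radius $R$. The unit ball contains a cube of side $2/\sqrt d$, so $N^{1/d}=\omega_d^{2/d}R^2\ge4R^2/d$. Hence $2\pi\ab{x\cdot\xi}\le2dN^{1/d}$ on $B\times\Sigma$.

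Let $k=\lfloor n^{1/d}/6\rfloor\ge n^{1/d}/12$, and keep the terms of degree less than $dk$ in the Taylor series of $e(x\cdot\xi)$. The resulting kernel has rank at most $\binom{dk+d}d\le(e(k+1))^d<(6k)^d\le n$. Its error is at most
\[
	\frac{(2dN^{1/d})^{dk}}{(dk)!}\le\left(\frac{6N^{1/d}}k\right)^{dk}\le\left(\frac{72^dN}n\right)^k\le\left(\frac Nn\right)^{k/2}\le\left(\frac Nn\right)^{n^{1/d}/24}.
\]
This is the claimed bound.\qed

\subsection{Proof of (\ref{eq:gauss})}

Let $R$ be the radius of $S$. The function $f(x)=2^{d/4}e^{-\pi\ab x^2}$ satisfies $\hat f=f$ and $\norm f_2=1$, and
\[
	\norm f^2_{L^2(S^c)}\le2^{d/2}e^{-\pi R^2}\int e^{-\pi\ab x^2}\dd x=2^{d/2}e^{-\pi R^2}.
\]
Thus $\mathcal A(S,S)\ge2^{-1-d/4}e^{\pi R^2/2}$. It remains to note that $\ab S^{2/d}=\omega_d^{2/d}R^2\le2\pi eR^2/d$.\qed

\end{document}
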